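# Magnetic mass, Rabi coupling and Hopfield coefficients of the two-dimensional cavity magnetoexciton-polaritons at arbitrary magnetic field strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** The parameters of the lower magnetoexciton-polariton branch are studied with all Landau levels retained and without expanding in the Coulomb interaction. For parabolic bands with arbitrary masses and g-factors, we prove that the magnetic mass $M_X$ of the magnetoexciton increases strictly with the field $B$. For the two-dimensional Coulomb attraction it satisfies $M+M_{LL}-3\mu<M_X<M+M_{LL}$ at every field. Here $M$ and $\mu$ are the total and reduced band masses, and $M_{LL}\propto\sqrt B$ is the lowest-Landau-level mass. The Rabi coupling $\Omega$ increases with $B$, whereas $\Omega/\sqrt B$ decreases, and explicit two-sided bounds for it are obtained. The lower polariton energy has at most one minimum as a function of $B$, beyond which the photon Hopfield coefficient increases strictly. The polariton mass is expressed exactly through this coefficient and a bounded pair mass. The monotonicity laws and the upper mass bound also hold for wells of finite width and for monolayers. An arbitrarily weak electron Rashba coupling can violate the mass laws, and the condition for this is derived.

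## 1 Introduction

Moskalenko, Podlesny, Dumanov, Liberman and Novikov [1] derived the dispersion laws of the two-dimensional (2D) cavity magnetoexciton-polaritons, including the Zeeman splitting and the Rashba spin-orbit coupling (RSOC). They calculated the field dependences of the polariton mass, the Rabi splitting and the Hopfield coefficients. Their theory keeps a few lowest Landau levels and treats the Coulomb attraction to first order. In zero electric field it uses the Lerner–Lozovik magnetic mass [2] and gives a Rabi coupling proportional to $\sqrt B$ [3]. The expansion parameter is the ratio $\lambda$ of the ionization potential to the mean cyclotron energy. In GaAs at 10–40 T it is close to unity.

The mixing of Landau levels has since been included numerically. Laird et al. [4] solved the microscopic polariton model of Ref. [5] in a magnetic field at zero exciton momentum. Monolayers and light holes were treated in Ref. [6]. The magnetic mass is known analytically in weak [7] and strong [2] fields and for harmonic forces [8]. At intermediate fields its growth has been measured [9] and computed for particular structures [10–12]. The related rigorous results [13–15] concern the binding energy, the shrinkage of the wave function and the order of levels at a fixed Coulomb center.

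Here we prove laws that hold for all fields, mass ratios, detunings and coupling constants. The central result is Theorem 1 on the magnetic mass. To our knowledge, neither its uniform bounds nor a proof of the monotonicity has been given before. The methods are Sturm comparison, as used in potential models [16], sum-rule estimates of the Kirkwood and Unsöld type, and an identity of Grosse and Stubbe [14].

Theorems 1–3 concern parabolic bands, which is the case $E_z=0$ of Ref. [1]. The electron RSOC is treated to leading order. The cubic and quartic heavy-hole terms of Ref. [1] are not covered.

Section 2 contains the Hamiltonians and the dispersion equation. The results are stated and proved in Section 3 and summarized in Section 4.

## 2 The Hamiltonians of the electron-hole pair and of the cavity photons. The dispersion equation

We put $\hbar=1$, count energies from the band gap $E_g$, and denote
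$$M=m_e+m_h,\quad \mu=\frac{m_em_h}{M},\quad \omega=\frac{eB}{2\mu},\quad \gamma=\frac{m_h-m_e}{M},\quad 1-\gamma^2=\frac{4\mu}{M}.$$
A pair with magnetic momentum $\vec k$ has the Hamiltonian [17, 4]
$$H_{\vec k}=\frac{p^2}{2\mu}+\frac{\mu\omega^2r^2}{2}+V(r)+\gamma\omega L_z+\frac eM(\vec k\times\vec B)\cdot\vec r+\frac{k^2}{2M}.\tag{1}$$
The Zeeman energy of a bright pair is written as $\zeta\omega$, where the constant $\zeta$ is fixed by the g-factors and the polarization.

The attraction is
$$V(r)=-\kappa\int\frac{dP(z)}{\sqrt{r^2+z^2}},\tag{2}$$
with a field-independent probability distribution $P$. The *Coulomb case* of Ref. [1] is $z=0$. A well of finite width corresponds to the distribution of $|z_e-z_h|$. The Rytova–Keldysh potential corresponds to $dP=e^{-z/r_0}dz/r_0$. In all cases $|V|\le\kappa/r$ and
$$V'>0,\qquad V'/r\ \text{ decreases strictly},\qquad r^3V'\ \text{ increases strictly}.\tag{3}$$

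Since $V'>0$, the ground state $\Psi$ at $k=0$ is a nondegenerate $s$ state [14, 15]. Its energy is $E_X+k^2/2M_X+O(k^4)$, which defines the magnetic mass $M_X$. The Rabi coupling is $\Omega=g|\Psi(0)|$, where $g$ is the interband coupling constant.

Let $\langle\cdot\rangle_0$ denote the average over the lowest-Landau-level density $\propto e^{-\mu\omega r^2}$. In that approximation the $k$-dependent energy is $\langle V(\vec r+\vec r_k)\rangle_0$ with $r_k=k/eB$. This gives
$$M_{LL}=\frac{4\mu}{\lambda},\qquad \lambda=\frac{\langle rV'\rangle_0}{\omega},\qquad \Omega_{LL}^2=\frac{g^2\mu\omega}{\pi}.\tag{4}$$
In the Coulomb case $\lambda=\sqrt\pi\,\eta$, where $\eta=\kappa\sqrt{\mu/\omega}$.

As in Ref. [1], we use the rotating wave approximation, take one circular polarization at a time, and keep terms up to $k^2$. The photon has energy $E_C+k^2/2m_c$ and creates the pair at $\vec r=0$. The geometric selection rule, Eq. (12) of Ref. [1], gives
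$$g_k^2=g^2\Big[1-\frac{k^2}{2m_c(E_g+E_C)}\Big].$$

The pair component of a polariton of energy $E$ is proportional to $G=(H_{\vec k}-\mathcal E)^{-1}\delta(\vec r)$, where $\mathcal E=E-\zeta\omega$. Near the origin
$$G=-\frac\mu\pi\ln\frac ra+\Pi(\mathcal E,k)+O(r\ln r).$$
The length $a$ is fixed. The divergent term is independent of the field and is absorbed into the photon parameters [4, 5]. The dispersion equation is then
$$E=E_C+\frac{k^2}{2m_c}-g_k^2\,\Pi(E-\zeta\omega,k).\tag{5}$$
Up to this subtraction, $\Pi=\sum_n|\Psi_n(0)|^2/(E_n-\mathcal E)$, summed over all exact pair states. At $E_z=0$, Eq. (16) of Ref. [1] is a truncation of this sum.

At $k=0$ and $\mathcal E<E_X$ the function $G$ is positive, and $\Pi$ increases from $-\infty$ to $+\infty$. Differentiation of the resolvent gives
$$\partial_{\mathcal E}\Pi=N\equiv\int G^2d^2r,\qquad \partial_{\mathcal E}N>0,\qquad \partial_\omega\Pi=-\rho N.\tag{6}$$
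Here $\rho=\mu\omega\langle r^2\rangle$ is taken in the normalized pair state. Hence Eq. (5) has exactly one root $E_L$ with $\mathcal E<E_X$, the lower polariton. Its photon fraction, the squared Hopfield coefficient, is
$$Z=\frac{1}{1+g^2N}=\frac{\partial E_L}{\partial E_C}.\tag{7}$$

## 3 Energy spectrum of the magnetoexciton-polaritons. Dependence on the magnetic field

### 3.1 The radial wave functions

We use $x=\sqrt{\mu\omega}\,r$, the energy unit $\omega$, and the measure $x\,dx$. The radial Hamiltonians are
$$h_m=-\frac12\Big(\partial_x^2+\frac1x\partial_x-\frac{m^2}{x^2}\Big)+\frac{x^2}2+U(x),\qquad U=V/\omega .$$
In the Coulomb case $U=-\eta/x$.

Let $\psi$ and $x\phi$ be the positive normalized ground states of $h_0$ and $h_1$, with energies $\epsilon_0$ and $\epsilon_0+\Delta$. The functions $\psi$ and $\phi$ solve the $s$-wave equation in dimensions $d=2$ and $d=4$. They are bounded at the origin, together with their first derivatives. At infinity they have Gaussian decay, so the Wronskians used below vanish there. We write $\langle\cdot\rangle$ for the average with $\psi^2$ and put
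$$w=-\psi'/\psi-x .$$

For positive functions $u_1,u_2$ define
$$W_i=\frac{u_i''+(d-1)u_i'/x}{2u_i},\qquad Y=x^{d-1}(u_1u_2'-u_2u_1').$$
Then $Y'=2x^{d-1}(W_2-W_1)u_1u_2$. With $Y(\infty)=0$, this gives two comparison rules.

**(A)** If $Y(0)\ge0$ and $W_2-W_1$ decreases strictly, then $Y'$ can change sign only from plus to minus, so $Y>0$. The same conclusion holds, with no condition at the origin, if $W_2-W_1<0$. Thus $u_2/u_1$ increases strictly. After normalization, averages of increasing functions are larger in the state $u_2$. For regular states, also $u_2(0)<u_1(0)$.

**(B)** Let $Y(0)=0$, and let $W_2-W_1$ never take the signs $-,+,-$ in this order. By the mean value theorem, there are then no points $x_1<x_2$ with $Y(x_1)<0<Y(x_2)$.

**Lemma.**

1. The functions $\psi e^{x^2/2}$ and $\phi e^{x^2/2}$ decrease strictly. In particular, $w>0$.
2. The ratio $w/x$ is nonincreasing.
3. In the Coulomb case $w$ is nonincreasing, and $w(0)=2\eta$.
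4. If $B_1<B_2$, then $\psi_2/\psi_1$ increases strictly in $x$, that is, $w_2<w_1$.

*Proof.* For item 1, apply (A) with $u_1=\psi$ or $\phi$ and $u_2=e^{-x^2/2}$. Then $W_2-W_1=\text{const}-U$ decreases strictly.

For item 2, take $u_1=\psi$ and $u_2=e^{-(1+c)x^2/2}$ with $c>0$. By (3), $W_2-W_1$ is convex in $x^2$, so (B) applies. Since $Y=xu_1u_2(w-cx)$, the ratio $w/x$ cannot cross any level $c$ upwards.

For item 3, take $u_2=e^{-x^2/2-cx}$. Now $Y=xu_1u_2(w-c)$, and
$$x(W_2-W_1)=cx^2+(c^2/2-1+\epsilon_0)x+\eta-c/2$$
is convex, so (B) applies again. The value $w(0)$ is the usual cusp condition.

For item 4, note that $x^3U'(x)=\mu r^3V'(r)$. At fixed $x$, the radius $r$ decreases as $B$ grows. By (3), $U_2-U_1$ decreases strictly in $x$, and (A) applies. ∎

We need three further estimates in the Coulomb case. With $b=1-\epsilon_0$, the radial equation reads
$$(xe^{-x^2}w)'=xe^{-x^2}(w^2-2U-2b).$$
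We integrate it first against $1$ and then against an increasing function $s(x)$:
$$b=\lambda+\tfrac12\langle w^2\rangle_0,\tag{8}$$
$$\langle s'w\rangle_0=2\,\mathrm{Cov}_0(s,U)-\mathrm{Cov}_0(s,w^2)\ge2\,\mathrm{Cov}_0(s,U).$$
The inequality holds because $w^2$ is nonincreasing. Taking $s=x^2/2$ and $s=\ln x$, and using $\langle x^t\rangle_0=\Gamma(1+t/2)$, we obtain
$$\langle xw\rangle_0\ge\lambda/2,\qquad \langle w/x\rangle_0\ge2\lambda\ln2 .\tag{9}$$

Next put $\rho=\langle x^2\rangle$ and $C=\langle\eta/x\rangle$. Integration by parts gives $\langle xw\rangle=1-\rho$. The kinetic energy $T=\frac12\langle(x+w)^2\rangle$ satisfies the virial theorem $2T=\rho+C$. Together with $\epsilon_0=T+\rho/2-C$, these relations give
$$C=2(1-\rho)+\langle w^2\rangle,\qquad b=2(1-\rho)+\tfrac12\langle w^2\rangle .\tag{10}$$
By items 1 and 3 of the Lemma, $\langle w^2\rangle\ge\langle w^2\rangle_0$. Comparing (8) with (10), we find the third estimate,
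$$\rho\ge1-\lambda/2 .\tag{11}$$

### 3.2 The magnetic mass

**Theorem 1.** *For every potential (2) and every mass ratio, $M_X$ increases strictly with $B$, and $M_X<M+M_{LL}$. In the Coulomb case, at every field,*
$$M+M_{LL}-3\mu<M_X\le M+M_{LL}-\frac{4\mu}{4+\lambda}.\tag{12}$$
*For $\lambda<2$ the term $-3\mu$ can be replaced by $-4\mu+4\mu/(4-\lambda)$, with a non-strict inequality.*

*Proof. Step 1: a spectral formula.* The argument is written so that it also applies to the polariton. Let $u$ be either $\psi$ or the normalized function $G$, with energy $\epsilon\le\epsilon_0$. Let $\chi_n$ be the eigenfunctions of $h_1$, with energies $\epsilon+\Delta_n$, and put $f_n=\Delta_n|(\chi_n,xu)|^2$.

We have $(h_1-\epsilon)(xu)=-u'$. The function $xu$ has finite energy even when $u\sim\ln x$. Therefore
$$\sum_nf_n=-\int x^2uu'\,dx=1,\qquad \sum_n\frac{f_n}{\Delta_n}=\rho .\tag{13}$$

The term of (1) linear in $k$ couples $u$ to the states $L_z=\pm1$, whose excitation energies are $\Delta_n\pm\gamma$. The squared angular matrix elements both equal $1/4$. The second-order energy is
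$$\frac{k^2}{2M}-\Big(\frac{eBk}{M}\Big)^2\frac{A}{2\mu\omega^2},\qquad A=\sum_n\frac{f_n}{\Delta_n^2-\gamma^2}.$$
The corresponding mass $M_u$ is thus given by
$$M/M_u=1-(1-\gamma^2)A .\tag{14}$$

*Step 2: the gap.* Differentiating the equation for $\psi$ gives $(h_1-\epsilon_0)\psi'=-(x+U')\psi$. We project this relation, and the relation $(h_1-\epsilon_0)(x\psi)=-\psi'$, onto $x\phi$. The boundary terms vanish because $\psi'$ and $x\psi''$ are bounded at the origin. The result is
$$\Delta=1+\langle w/x\rangle_*,\qquad \Delta^2=1+\langle U'/x\rangle_*,$$
where $\langle\cdot\rangle_*$ is the average with the weight $x^3\phi\psi\,dx$. The second relation is the identity of Ref. [14].

By item 1 of the Lemma, $\phi\psi e^{x^2}$ decreases strictly. Hence $\langle s\rangle_*\ge\langle x^2s\rangle_0$ for every nonincreasing $s$, with strict inequality for nonconstant $s$. Using (3), item 2 and (9), we get
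$$\Delta^2-1>\langle xU'\rangle_0=\lambda,\qquad\text{and in the Coulomb case}\quad \Delta\ge1+\lambda/2.\tag{15}$$

*Step 3: the bounds.* Since $\Delta_n\ge\Delta>1>|\gamma|$, we have $A\le1/(\Delta^2-\gamma^2)$. The function $y^2/(1-\gamma^2y^2)$ is convex on $[0,1]$. Jensen's inequality with $y=1/\Delta_n$ and (13) therefore gives $A\ge\rho^2/(1-\gamma^2\rho^2)$. Substitution into (14) yields
$$\frac{4\mu\rho^2}{1-\rho^2}\le M_u-M\le\frac{4\mu}{\Delta^2-1}.\tag{16}$$
Both upper bounds of the theorem now follow from (15).

In the Coulomb case with $\lambda<2$, Eq. (11) gives
$$M_X-M\ge\frac{4\mu(2-\lambda)^2}{\lambda(4-\lambda)}=M_{LL}-4\mu+\frac{4\mu}{4-\lambda}>M_{LL}-3\mu .$$
For $\lambda\ge2$ we have $M_{LL}\le2\mu$, and the lower bound (12) follows from the positivity of the left side of (16).

*Step 4: monotonicity.* Since $\gamma$ does not depend on $B$, it suffices to show that $A$ increases. Define $q_\pm$ by
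$$x\psi\,q_\pm=(h_1-\epsilon_0\pm\gamma)^{-1}x\psi,\qquad\text{so that}\quad A=\tfrac12\langle x^2(q_++q_-)\rangle .$$
Each $q=q_\pm$ satisfies
$$\mathcal Lq\equiv-\frac{q''}2-\Big(\frac3{2x}-x-w\Big)q'+Kq=1,\qquad K=1\pm\gamma+\frac wx .\tag{17}$$
The resolvent preserves positivity, and $(h_1-\epsilon_0\pm\gamma)x\psi=Kx\psi$ with $K>1-|\gamma|$. Hence $0<q\le(1-|\gamma|)^{-1}$.

Put $J=x^3\psi^2q'$. Then $J'=2x^3\psi^2(Kq-1)$, so $J$ has limits at $0$ and $\infty$. Both limits are zero, since otherwise $q$ would be unbounded.

We first show that $q'\ge0$. Suppose that $J<0$ on a maximal interval, so that $J$ vanishes at both its ends. On this interval $q$ decreases, and by item 2 so does $Kq-1$. Then $J'$ cannot be negative at one point and positive at a later one. This contradicts the return of $J$ to zero.

Now let $B_1<B_2$, and label all quantities accordingly. By (17) and item 4,
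$$\mathcal L_1q_2=1+(w_1-w_2)(q_2'+q_2/x)>1 .$$
So $D=q_2-q_1$ is bounded and satisfies $\mathcal L_1D>0$.

Suppose that $D<0$ on a maximal interval. There $x^3\psi_1^2D'$ decreases strictly, starting from a nonpositive value at the left end. Hence $D$ decreases, and the interval extends to infinity. At large $x$ we then have $D'\le-\text{const}/(x^3\psi_1^2)$, which contradicts the boundedness of $D$. Thus $q_2\ge q_1$.

Finally, $x^2q_2$ increases strictly in $x$, and so does $\psi_2/\psi_1$. Therefore
$$\langle x^2q_2\rangle_2>\langle x^2q_2\rangle_1\ge\langle x^2q_1\rangle_1$$
for both signs. Hence $A_2>A_1$. ∎

For a harmonic attraction, the solvable case of Ref. [8], only one $f_n$ is nonzero and $\Delta^2=1+\lambda$. Then $M_X=M+M_{LL}$ exactly.

In the Coulomb case, Eq. (12) and $M\ge4\mu$ give $M_X-M_{LL}>\mu$. The lowest-Landau-level mass is therefore too small at every field, and its absolute error does not vanish as $B\to\infty$.

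### 3.3 The Rabi coupling

**Theorem 2.** *For every potential (2), $\Omega$ increases strictly with $B$, whereas $\Omega/\Omega_{LL}$ decreases strictly and exceeds unity. In the Coulomb case*
$$\max\big\{\Omega_0^2,\ (1+2\lambda\ln2)\,\Omega_{LL}^2\big\}\le\Omega^2\le\Omega_0^2+(1+2\lambda)\,\Omega_{LL}^2,\tag{18}$$
*where $\Omega_0^2=8g^2\mu^2\kappa^2/\pi=8\eta^2\Omega_{LL}^2$ is the zero-field value.*

*Proof.* In the unscaled variable $r$, raising the field adds an increasing potential. Rule (A), with $u_2$ the state in the lower field, shows that $\Psi(0)$ increases. This is the familiar shrinkage of the wave function [13], and it gives $\Omega\ge\Omega_0$.

In the scaled variable,
$$\frac{\Omega^2}{\Omega_{LL}^2}=\frac{\psi(0)^2}{2}=-\int_0^\infty\psi\psi'\,dx=1+\langle w/x\rangle .$$
This exceeds unity by item 1 of the Lemma and decreases with $B$ by item 4.

In the Coulomb case, items 1 and 2 and Eq. (9) give $\langle w/x\rangle\ge\langle w/x\rangle_0\ge2\lambda\ln2$. For the upper bound we use $w\le2\eta$ together with (10) and (11):
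$$\langle w/x\rangle\le2C\le2\lambda+8\eta^2 .\qquad∎$$

The ratio of the two bounds (18) tends to unity both as $B\to0$ and as $B\to\infty$.

As an illustration, take $m_h=4m_e$ and $\lambda=1$. For $\mu=0.053\,m_0$ and a dielectric constant of 12.6, this corresponds to about 26 T, inside the range of Ref. [1]. The bounds give
$$1.21M<M_X<1.52M,\qquad 1.59<\Omega/\Omega_{LL}<2.36,$$
whereas $M_{LL}=0.64M$. In the strictly 2D model, the lowest-Landau-level approximation thus underestimates both quantities by a factor of about two.

### 3.4 The lower polariton energy, Hopfield coefficients and effective mass

**Theorem 3.** *Take any potential (2) and fix $g\neq0$, $E_C$ and $\zeta$. There is a field $B_*\in[0,\infty]$ with the following properties.*

1. *At $k=0$, the energy $E_L$ decreases strictly for $B<B_*$ and increases strictly for $B>B_*$.*
2. *The photon fraction $Z$ increases strictly for $B>B_*$.*
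3. *If $\zeta\ge0$, then $B_*=0$. If $-1<\zeta<0$, then $0<B_*<\infty$, and $Z$ decreases in weak fields.*

*At every field the polariton mass $m_L$ satisfies*
$$\frac1{m_L}=\frac Z{m_c}\Big(1+\frac{E_C-E_L}{E_g+E_C}\Big)+\frac{1-Z}{M_P},\qquad M<M_P<M+M_{LL}.\tag{19}$$

*Proof.* For a fixed number $p$, let $\mathcal E_p(\omega)<E_X$ solve $\Pi=p$ at $k=0$. By (6), $d\mathcal E_p/d\omega=\rho$. Near the origin
$$\frac\pi\mu G=-\ln x+\sigma+O(x\ln x),\qquad \sigma=\frac{\pi p}{\mu}+\ln\big(a\sqrt{\mu\omega}\big).$$

Take $\omega_1<\omega_2$. The Wronskian of the two scaled functions $G$ has $Y(0)=(\mu/\pi)^2(\sigma_2-\sigma_1)>0$. Moreover, $W_2-W_1=U_2-U_1+\text{const}$ decreases strictly, as in item 4 of the Lemma. Rule (A) gives $\rho_2>\rho_1$. Thus $\mathcal E_p(\omega)$ is strictly convex.

By (5), for any number $E$ and $p=(E_C-E)/g^2$,
$$E_L(\omega)\le E\iff\mathcal E_p(\omega)+\zeta\omega\le E,\tag{20}$$
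and the same holds for the strict inequalities. Strict convexity then gives
$$E_L(\omega)<\max\{E_L(\omega_1),E_L(\omega_2)\}\qquad\text{for }\omega_1<\omega<\omega_2.$$
This proves statement 1.

Next we differentiate (5) with respect to $\omega$, and then with respect to $E_C$. Using (6) and (7), we find
$$\frac{\partial E_L}{\partial\omega}=(1-Z)(\rho+\zeta),\qquad
\frac{\partial Z}{\partial\omega}=Z\big[(\rho+\zeta)g^2Z^2\,\partial_{\mathcal E}N+(1-Z)\,\partial_{\mathcal E}\rho\big].\tag{21}$$
Raising $\mathcal E$ at fixed field makes $W_2-W_1$ a negative constant, so $\partial_{\mathcal E}\rho\ge0$ by rule (A). For $B>B_*$, statement 1 shows that $\rho+\zeta$ is nonnegative and vanishes on no interval. This proves statement 2. For $\zeta\ge0$, Eq. (21) gives $B_*=0$.

Let $-1<\zeta<0$. As $\omega\to0$, the energy $\mathcal E$ tends to a value below the zero-field exciton level. The functions $G$ and $\partial_{\mathcal E}G$ are bounded pointwise by their zero-field counterparts, which decay exponentially. Hence $\rho$ and $\partial_{\mathcal E}\rho$ are $O(\omega)$, while $N$ and $\partial_{\mathcal E}N$ have positive limits. Both derivatives (21) are therefore negative in weak fields.

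As $\omega\to\infty$, we have $U\ge-\eta/x$ with $\eta\to0$. Since $G$ grows with the attraction, $\sigma$ stays bounded from above at any fixed $\mathcal E/\omega<1$. Along the curve $\Pi=p$, however, $\sigma\to\infty$. It follows that $\mathcal E_p/\omega\to1$. By (20), $E_L\to\infty$, so $B_*$ is finite. This proves statement 3.

Finally, the second-order expansion of the resolvent gives
$$\Pi(\mathcal E,k)=\Pi(\mathcal E,0)-\frac{Nk^2}{2M_P}+O(k^4),$$
where $M_P$ is the mass (14) for $u\propto G$. Its bounds follow from (15) and (16). Differentiating (5) with respect to $k^2$ and using $g^2\Pi=E_C-E_L$, we obtain (19). ∎

By (19), $m_L=m_c/Z$ up to relative corrections of order $|E_C-E_L|/(E_g+E_C)$ and $m_c/ZM$. This holds however strongly the field and the light mix the pair states.

In Ref. [1] the nonmonotonic field dependences were attributed to the RSOC. Theorems 1 and 2 show that, without it, the magnetic mass and the Rabi coupling are indeed monotonic. Theorem 3 shows that the Zeeman term alone makes the Hopfield coefficients nonmonotonic for one polarization, although $Z$ can decrease only below $B_*$.

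### 3.5 Influence of the electron Rashba coupling

We fix $B$ and the hole spin, and add to (1) the operator
$$\alpha(\sigma_x\pi_{e,y}-\sigma_y\pi_{e,x})+Z_e\sigma_z .$$
Here $\vec\pi_e$ is the kinetic momentum of the electron and $Z_e$ is its Zeeman energy. Such spin mixing was studied in the strong-field limit in Ref. [18].

The perturbation is relatively bounded. For small $\alpha$, $Z_e$ and $k$, the two lowest levels are therefore described by an analytic $2\times2$ Hamiltonian [19].

The operator identities
$$\vec\pi_e+\vec\pi_h=M\nabla_kH_{\vec k},\qquad \vec\pi_e/m_e-\vec\pi_h/m_h=i[H_{\vec k},\vec r\,]$$
give $\langle\vec\pi_e\rangle=m_e\nabla_kE_X(k)$ in the unperturbed state. Conjugation by $\sigma_z$ reverses the sign of $\alpha$. So the diagonal elements are even in $\alpha$, and the off-diagonal element is odd.

Together with rotational symmetry, this fixes their form. The diagonal elements are functions of $k^2$ equal to $E_X(k)\pm Z_e+O(\alpha^2)$. The off-diagonal element has modulus
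$$|\alpha|\frac{m_ek}{M_X}\big[1+O(k^2+\alpha^2+|Z_e|)\big].$$
If $S>0$ is the exact splitting at $k=0$, the mass $M_-$ of the lower magnetoexciton level satisfies
$$\frac1{M_-}=\frac1{M_X}-\frac{2\alpha^2m_e^2}{M_X^2S}\big[1+O(\alpha^2+|Z_e|)\big]+O(\alpha^2).\tag{22}$$

To leading order, this mass is negative when $S<2\alpha^2m_e^2/M_X$, and the minimum of the dispersion law then lies on a ring. In the Coulomb case, Eq. (12) bounds this threshold explicitly at every field. The splitting $S$ can be made arbitrarily small by the choice of the electron g-factor. Theorem 1 therefore cannot be extended to nonzero RSOC without a further condition.

## 4 Conclusions

The field dependences of the lower polariton parameters were established with all Landau levels included. The magnetic mass increases strictly with the field. In the Coulomb case it equals the sum of the band mass and the Lerner–Lozovik mass to within $3\mu$, uniformly in the field and in the mass ratio.

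The Rabi coupling grows more slowly than $\sqrt B$, always exceeds its lowest-Landau-level value, and in the Coulomb case obeys the bounds (18). The lower polariton energy has at most one minimum in $B$. Beyond this minimum the photon fraction increases strictly, and the polariton mass follows from it through Eq. (19).

For the electron RSOC, the leading correction to the mass was obtained at arbitrary field. Corresponding results for the cubic RSOC and the nonparabolicity of the heavy holes remain open.

## References

1. S. A. Moskalenko, I. V. Podlesny, E. V. Dumanov, M. A. Liberman, B. V. Novikov, arXiv:1602.08897 (2016).
2. I. V. Lerner, Yu. E. Lozovik, Sov. Phys. JETP **51**, 588 (1980).
3. S. A. Moskalenko et al., arXiv:1603.09571 (2016).
4. E. Laird, F. M. Marchetti, D. K. Efimkin, M. M. Parish, J. Levinsen, Phys. Rev. B **106**, 125407 (2022).
5. J. Levinsen, G. Li, M. M. Parish, Phys. Rev. Research **1**, 033120 (2019).
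6. D. de la Fuente Pico et al., Phys. Rev. B **111**, 035432 (2025); arXiv:2606.04919 (2026).
7. P. I. Arseev, A. B. Dzyubenko, arXiv:cond-mat/9912204.
8. D. Baye, M. Vincke, Phys. Rev. A **39**, 2806 (1989).
9. L. V. Butov et al., Phys. Rev. Lett. **87**, 216804 (2001).
10. Yu. E. Lozovik, I. V. Ovchinnikov, S. Yu. Volkov, L. V. Butov, D. S. Chemla, Phys. Rev. B **65**, 235304 (2002).
11. J. Wilkes, E. A. Muljarov, arXiv:1502.07094; arXiv:1606.06479.
12. A. Chaves, F. M. Peeters, arXiv:2105.13867.
13. J. E. Avron, I. W. Herbst, B. Simon, Commun. Math. Phys. **79**, 529 (1981).
14. H. Grosse, J. Stubbe, Lett. Math. Phys. **34**, 59 (1995).
15. B. Baumgartner, R. Seiringer, arXiv:math-ph/0011031.
16. H. Grosse, A. Martin, *Particle Physics and the Schrödinger Equation* (Cambridge University Press, 1997).
17. L. P. Gor'kov, I. E. Dzyaloshinskii, Sov. Phys. JETP **26**, 449 (1968).
18. O. Olendski, T. V. Shahbazyan, arXiv:0710.3797.
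19. T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chap. VII.
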